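\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Askey-Wilson expansions and odd $q$-zeta values]
{Askey-Wilson expansions and linear independence of odd $q$-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The odd $q$-zeta values are Taylor coefficients of a logarithmic derivative
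of the Askey-Wilson weight. We apply to this function the expansion that
Corteel, Stanley, Stanton and Williams used to compute Askey-Wilson moments.
We deduce that if $1/q$ is an integer, then the $\Q$-span of
$1,\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)$ has dimension at least
$(1+o(1))(s/4)^{2/3}$. The previous lower bounds, which go back to
Krattenthaler, Rivoal and Zudilin, have order $s^{1/2}$. The exponent $2/3$
holds for every algebraic $q$ with $0<|q|<1$, and over every number field.

\noindent
[Keywords: $q$-zeta values, Askey-Wilson weight, linear independence,
interpolation determinants]
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Corteel, Stanley, Stanton and Williams \cite{CSSW} found explicit formulae
for the moments of the Askey-Wilson weight. Following Ismail and Stanton
\cite{IS}, they expand polynomials in a basis adapted to the weight.
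Multiplying the weight by the $n$th basis element cancels $n$ pairs of poles,
and so merely moves one parameter from $a$ to $aq^n$. Here we apply this
expansion to a logarithmic derivative of the weight, and use it on a problem
in number theory, the linear independence of the odd $q$-zeta values.

\begin{definition}
For $0<|a|<1$, $0<|q|<1$ and an integer $i\geq 1$, let
$$
L_i=L_i(a,q)=\sum_{l\geq 1}\frac{l^{i-1}a^l}{1-q^l}.
$$
The \emph{$q$-zeta values} are
$\zeta_q(i)=L_i(q,q)=\sum_{n\geq 1}q^n\sum_{d\mid n}d^{i-1}$.
\end{definition}

The even $q$-zeta values are Eisenstein series up to normalization, and for
algebraic $q$ Nesterenko's theorem \cite{Ne} shows that they are
transcendental. No such modular argument is available for the odd values. One
expects $1,\zeta_q(3),\zeta_q(5),\dots$ to be linearly independent, and the
basic result in this direction is the following $q$-analogue of the
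Ball-Rivoal theorem \cite{BR}.

\begin{theorem}\cite[Krattenthaler, Rivoal, Zudilin]{KRZ}\label{old}
Suppose that $1/q\in\Z$ and $|q|<1$. As $s\to\infty$ through odd integers,
$$
\dim_\Q\bigl(\Q+\Q\zeta_q(3)+\Q\zeta_q(5)+\cdots+\Q\zeta_q(s)\bigr)
\geq \frac{\pi+o(1)}{2\sqrt{\pi^2+12}}\,\sqrt{s}.
$$
\end{theorem}

The authors of \cite{KRZ} remark that this is very likely the most that their
method and their series can give. Jouhet and Mosaki \cite{JM} sharpened the
bound for each fixed $s$, without changing its asymptotics, and Fischler and
Zudilin \cite{FZ} refined some small cases. To our knowledge it has remained
open whether the order $\sqrt s$ can be exceeded. We show that it can. To state
the result for all algebraic $q$ we need one more definition.

\begin{definition}\label{eta}
Let $F\subset\C$ be a number field. The index $v$ runs over the $[F:\Q]$
embeddings $\sigma:F\to\C$, with $|x|_\sigma=|\sigma(x)|$, and over the
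nonzero prime ideals $\mathfrak p$, with
$|x|_{\mathfrak p}=(\mathrm N\mathfrak p)^{-\ord_{\mathfrak p}x}$. Thus
$\prod_v|x|_v=1$ for $x\in F^*$. For $q\in F$ with $0<|q|<1$, put
$$
H=\sum_v\log\max(1,|q|_v^{-1}),\qquad \eta=\frac{\log|1/q|}{H}.
$$
\end{definition}

The number $H$ is $[F:\Q]$ times the logarithmic Weil height of $q$, and
$0<\eta\leq 1$. If $1/q$ is an integer then $\eta=1/[F:\Q]$.

\begin{theorem}\label{main}
Let $F\subset\C$ be a number field, let $a,q\in F$ satisfy $0<|a|<1$ and
$0<|q|<1$, and let $s\geq3$ be odd. Put
$$
\delta=\dim_F\bigl(F+FL_3+FL_5+\cdots+FL_s\bigr).
$$
Then
$$
\eta s\leq B(\delta),\qquad\text{where}\quad
B(\delta)=4\delta^{3/2}+14\delta+16\delta^{1/2}+16.
$$
\end{theorem}

Taking $a=q$, and noting that $B(\delta)\leq 50\delta^{3/2}$, we obtain the
following.

\begin{corollary}\label{cor}
Let $q$ be algebraic with $0<|q|<1$, and let $s$ be odd.
\begin{enumerate}
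\item Over any number field $F$ containing $q$, the span of
$1,\zeta_q(3),\dots,\zeta_q(s)$ has dimension at least $(\eta s/50)^{2/3}$.
\item If $1/q\in\Z$, then its dimension over $\Q$ is at least
$(1+o(1))(s/4)^{2/3}$.
\item If $1/q\in\Z$ and $\zeta_q(3),\zeta_q(5),\dots,\zeta_q(s)$ are all
algebraic, then they generate a field of degree at least $s/50$.
\end{enumerate}
\end{corollary}

\begin{example}
For $q=2/3$ and $F=\Q$ we have $\eta=1-\log 2/\log 3=0.369\ldots$. Hence
infinitely many odd values $\zeta_{2/3}(i)$ are irrational, including one
with $3\leq i\leq137$.
\end{example}

Table \ref{table} compares Theorem \ref{main} with the bound of \cite{JM}.
For small $s$ the earlier results remain stronger. We stress that the expected
dimension is $(s+1)/2$, which we do not reach, and that our theorem does not
identify any particular irrational value.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
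\hline
$s$ & $137$ & $299$ & $947$ & $5577$\\
\hline
Jouhet-Mosaki \cite{JM} & $4$ & $6$ & $11$ & $25$\\
\hline
Theorem \ref{main} & $5$ & $10$ & $26$ & $101$\\
\hline
\end{tabular}
\bigskip
\caption{Lower bounds for the dimension over $\Q$ when $1/q\in\Z$.}
\label{table}
\end{table}

The same proof also locates independent values in a window.

\begin{theorem}\label{window}
Let $F,a,q$ be as in Theorem \ref{main}, let $s>\mu\geq1$ be odd, and let
$\delta$ be the dimension over $F$ of the span of
$1,L_{\mu+2},L_{\mu+4},\dots,L_s$. Then $\eta(s-\mu+1)\leq\mu B(\delta)$.
In particular, if $1/q\in\Z$ then $\zeta_q(i)$ is irrational for some odd $i$
with $\mu<i\leq51\mu$.
\end{theorem}

Let us recall the Askey-Wilson weight \cite{AW} and explain how it enters.
Write $(x_1,\dots,x_r;q)_n=\prod_{i=1}^r\prod_{k=0}^{n-1}(1-x_iq^k)$. Up to
normalization, the weight and the basis of \cite[Section 3]{CSSW} are
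$$
w(z;a_1,a_2,a_3,a_4)=
\frac{(z^2,z^{-2};q)_\infty}{\prod_{i=1}^4(a_iz,a_i/z;q)_\infty},
\qquad
\phi_n(z;a)=(az,a/z;q)_n.
$$
They are related by
\begin{equation}\label{shift}
\phi_n(z;a)\,w(z;a,a_2,a_3,a_4)=w(z;aq^n,a_2,a_3,a_4).
\end{equation}
The numbers $L_1,L_3,L_5,\dots$ are, up to rational factors, the Taylor
coefficients of $a\,\partial_a\log w$ in the variable $t=\log z$. If they
span a small space, then we can build a nonzero determinant over $F$ from
polynomial multiples of this function. Its height is small when we use the
Chebyshev basis. Its absolute value is very small when we use the basis
$\phi_n$ and \eqref{shift}. The product formula then bounds the dimension from
below.

Several other ingredients have earlier sources. The symmetry $z\mapsto1/z$,
which removes the even values, is the well-poised symmetry of \cite{BR,KRZ}.
Our determinant is an interpolation determinant in the sense of Laurent
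\cite{La}. The gain from using many multiples of one function is that of
Hankel determinants. These were applied to $q$-series by B\'ezivin \cite{Be},
see also \cite{KRVZ,Zu}, and recently to odd values of the Riemann zeta
function \cite{Fa,FLSZ}. From Fischler's work on the Riemann zeta function
\cite{Fi} we take two ideas, in dual form. One is to ask for much less
vanishing at infinity than the number of poles would allow, and the other is
to remove denominators by a multiplier with simple zeros. Our zero estimate
follows the pattern of Shidlovsky's lemma.

In Section \ref{vectors} we construct the columns of the determinant, and in
Section \ref{zero} we prove that enough of them are independent. Section
\ref{size} estimates the determinant and completes the proof of Theorem
\ref{main}. Section \ref{windows} proves Theorem \ref{window}, and Section
\ref{problems} collects some questions.

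\section{Interpolation vectors from the Askey-Wilson weight}\label{vectors}

In this section we turn the linear relations among the $L_i$ into vectors
with entries in $F$. We fix $F,a,q,s,\delta$ as in Theorem \ref{main}.

Put $T_n(z)=z^n+z^{-n}$, and let $\PP_n$ be the complex span of
$T_0,\dots,T_{n-1}$. Its elements are the Laurent polynomials of degree less
than $n$ which are invariant under $z\mapsto1/z$. Put $\psi(z)=z/(1-z)$.

\begin{definition}
For $b\in\C^*$, let
$$
S_b(z)=b\,\partial_b\log w(z;b,a_2,a_3,a_4)
=\sum_{k\geq0}\bigl(\psi(bq^kz)+\psi(bq^k/z)\bigr).
$$
\end{definition}

This function is meromorphic on $\C^*$ and invariant under $z\mapsto1/z$.

\begin{lemma}\label{basic}
We have
\begin{align}
S_b(z)&=\sum_{l\geq1}\frac{b^l}{1-q^l}\,T_l(z)
\qquad(|b|<|z|<|b|^{-1}),\label{laurent}\\
S_b(qz)-S_b(z)&=\psi\bigl(b/(qz)\bigr)-\psi(bz),\label{difference}\\
\phi_n(z;b)\,S_b(z)&\in\phi_n(z;b)\,S_{bq^n}(z)+\PP_{n+1}.\label{logshift}
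\end{align}
\end{lemma}

\begin{proof}
For \eqref{laurent}, expand each $\psi$ as a geometric series. The sum in
\eqref{difference} telescopes. Taking the logarithmic derivative of
\eqref{shift} gives $\phi_n\cdot(S_b-S_{bq^n})=-b\,\partial_b\phi_n$, which
lies in $\PP_{n+1}$.
\end{proof}

By \eqref{laurent}, for small $t$ we have
$$
S_a(e^t)=2\sum_{i\geq0}L_{2i+1}\frac{t^{2i}}{(2i)!}.
$$
Choose a basis $\xi_0=1,\xi_1,\dots,\xi_{\delta-1}$ of the $F$-span of
$1,L_3,\dots,L_s$. Then there are even polynomials
$P_0,\dots,P_{\delta-1}\in F[t]$ such that
\begin{equation}\label{relation}
S_a(e^t)=2L_1+\sum_{m=0}^{\delta-1}\xi_mP_m(t)+O(t^s).
\end{equation}

Now let $K,M,N$ be positive integers with $N\geq2K+M$. Put $c=aq^K$ and
$$
\Pi(z)=\phi_{2K}(z;aq^{-K})=\prod_{k=-K}^{K-1}(1-aq^kz)(1-aq^k/z).
$$
For $1\leq j\leq K$ put
$$
R_j(z)=\sum_{k=-j}^{K-1}\psi(aq^kz)+\sum_{k=j}^{K-1}\psi(aq^k/z).
$$
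Comparing the defining series term by term gives
\begin{equation}\label{translate}
S_c(q^je^t)=S_a(e^t)-R_j(q^je^t).
\end{equation}
Note that $\Pi R_j$ is a Laurent polynomial. It is a sum of $2K$ products,
each obtained from $\Pi$ by replacing one factor $1-u$ with $u$.

\begin{definition}
Given an expression $f$ in $z$, $t$ and $j$, substitute $z=q^je^t$ and let
$$
J(f)=\bigl(\partial_t^if\,|_{t=0}\bigr)_{0\leq i<s,\ 1\leq j\leq K}\in\C^{sK}.
$$
Define vectors in $F^{sK}$ by
\begin{align*}
\XX_n&=J(T_n)&&(0\leq n<N),\\
\YY_{m,n}&=J\bigl(\Pi\,T_n\,P_m(t)\bigr)&&(1\leq m<\delta,\ 0\leq n<M),\\
\ZZ_n&=J\bigl(\Pi\,T_n\,(P_0(t)-R_j)\bigr)&&(0\leq n<M).
\end{align*}
Let $U$ be the complex span of the $\XX_n$ and the $\YY_{m,n}$.
\end{definition}

\begin{lemma}\label{congruence}
For $0\leq n<M$ we have $\ZZ_n\equiv J(\Pi T_nS_c)$ modulo $U$.
\end{lemma}

\begin{proof}
By \eqref{relation} and \eqref{translate},
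$$
J(\Pi T_nS_c)=\ZZ_n+\sum_{m=1}^{\delta-1}\xi_m\YY_{m,n}+2L_1J(\Pi T_n).
$$
The last vector is in $U$, because $\Pi T_n\in\PP_{2K+M}\subset\PP_N$.
\end{proof}

\section{A zero estimate}\label{zero}

We next show that the vectors $\ZZ_n$ are independent modulo $U$ as long as
the number of vectors is slightly smaller than $sK$.

\begin{proposition}\label{independent}
If $s(K-\delta)\geq N+\delta(2K+M)$, then $\ZZ_0,\dots,\ZZ_{M-1}$ are
linearly independent modulo $U$.
\end{proposition}

We need a fact about Casoratians.

\begin{lemma}\label{casorati}
Let $u_1,\dots,u_r$ be linearly independent Laurent polynomials, and let $f$
be meromorphic on $\C^*$. Suppose that
\begin{equation}\label{W}
W(z)=\det\bigl(u_1(q^lz),\dots,u_r(q^lz),f(q^lz)\bigr)_{0\leq l\leq r}
\end{equation}
vanishes identically. Then for each $i\in\Z$ there is a Laurent polynomial $G$
such that, for every $k\in\Z$, the coefficient of $t^i$ in $f(cq^ke^t)$ is
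$G(q^k)$.
\end{lemma}

\begin{proof}
After a change of basis, the $u_m$ have distinct top exponents $d_m$. The top
coefficient of $\det(u_m(q^lz))_{0\leq l<r,\,1\leq m\leq r}$ is then a nonzero
multiple of the Vandermonde determinant $\det(q^{ld_m})$, which is not zero.
Since $W=0$, there are meromorphic functions $e_m$ on $\C^*$ with
$$
f(q^lz)=\sum_me_m(z)u_m(q^lz)\qquad(0\leq l\leq r).
$$
Replace $z$ by $qz$ in the $l$th equation and subtract the $(l+1)$st. This
gives $\sum_m(e_m(qz)-e_m(z))u_m(q^{l+1}z)=0$ for $0\leq l<r$, so
$e_m(qz)=e_m(z)$. Therefore
$$
f(cq^ke^t)=\sum_me_m(ce^t)\,u_m(cq^ke^t),
$$
and each coefficient on the right is a Laurent polynomial in $q^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{independent}]
Suppose that there is a nontrivial relation. By Lemma \ref{congruence}, there
are $p\in\PP_N$ and $g_0,\dots,g_{\delta-1}\in\PP_{2K+M}$, with $g_0\neq0$,
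such that the function $f=p+g_0S_c$ satisfies
\begin{equation}\label{vanish}
f(q^je^t)+\sum_{m=1}^{\delta-1}g_m(q^je^t)P_m(t)=O(t^s)
\end{equation}
for $1\leq j\leq K$. The functions $f$ and $g_m$ are invariant under
$z\mapsto1/z$, and the $P_m$ are even. Hence \eqref{vanish} also holds for
$-K\leq j\leq-1$.

Let $u_1,\dots,u_r$ be a basis of the complex span of $g_0,\dots,g_{\delta-1}$,
so that $1\leq r\leq\delta$, and define $W$ by \eqref{W}. Suppose that
$j,j+1,\dots,j+r$ all lie in $[1,K]$ or all lie in $[-K,-1]$, and put
$z=q^je^t$. The column $\bigl(\sum_{m\geq1}P_m(t)g_m(q^lz)\bigr)_l$ is a
combination of the first $r$ columns of $W$. After adding it to the last
column, that column is $O(t^s)$ by \eqref{vanish}. Thus $W$ vanishes to order
at least $s$ at $2(K-r)$ distinct points of $\C^*$.

On the other hand, we may subtract $S_c(z)\bigl(g_0(q^lz)\bigr)_l$ from the last
column of $W$. Its entries become
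$$
p(q^lz)+g_0(q^lz)\bigl(S_c(q^lz)-S_c(z)\bigr).
$$
Let $D(z)=\prod_{k=0}^{r-1}(1-cq^kz)(1-cq^{-k-1}/z)$. By \eqref{difference},
the product of $D(z)$ and $S_c(q^lz)-S_c(z)$ is a Laurent polynomial with
exponents in $[-r,r]$. So $DW$ is a Laurent polynomial whose exponents have
absolute value at most
$$
r(2K+M-1)+(N-1)+r<N+\delta(2K+M)\leq s(K-r).
$$
It has at least $2s(K-r)$ zeros in $\C^*$, counted with multiplicity, so
$W=0$.

We apply Lemma \ref{casorati} with $i=-1$. Let $\epsilon_k$ be the residue of
$S_c(cq^ke^t)$ at $t=0$. The poles of $S_c$ are simple, so
$$
G(q^k)=\epsilon_k\,g_0(cq^k)\qquad(k\in\Z).
$$
The terms of $S_c(cq^ke^t)$ are $\psi(q^{l-k}e^{-t})$ and
$\psi(c^2q^{l+k}e^t)$ with $l\geq0$. The residues of $\psi(e^{-t})$ and
$\psi(e^t)$ are $1$ and $-1$. Since $|c|<1$, it follows that $\epsilon_k=1$ for
$k\geq0$ and $\epsilon_k\in\{0,-1\}$ for $k<0$. The first fact gives
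$G(y)=g_0(cy)$. The second then gives $g_0(cq^k)=0$ for all $k<0$, so $g_0=0$.
This is a contradiction.
\end{proof}

\section{The size of the determinant}\label{size}

This section contains the two estimates behind Theorem \ref{main}. Together
they give the following inequality.

\begin{proposition}\label{inequality}
Let $\beta>0$ and $\nu>\beta+2$ be real numbers with
$s>\nu+\delta(\beta+2)$. Then
\begin{equation}\label{key}
\frac{\eta}{2}\,\beta^2(\nu-\beta-2)\leq\nu^2+\delta\beta^2+4\delta\beta.
\end{equation}
\end{proposition}

Fix such $\beta$ and $\nu$, and put $M=\lfloor\beta K\rfloor$ and
$N=\lfloor\nu K\rfloor$. For large $K$ we have $N\geq2K+M$, and Proposition
\ref{independent} applies. Choose a basis of $U$ among the $\XX_n$ and the
$\YY_{m,n}$, and append $\ZZ_0,\dots,\ZZ_{M-1}$. The matrix with these columns
has a nonzero maximal minor
$$
\Delta\in F^*,
$$
of size at most $sK$. All constants below are independent of $K$, but they may
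depend on everything fixed so far.

\subsection{The height}

Put $Q_v=\max(|q|_v,|q|_v^{-1})$. By the product formula,
$\sum_v\log Q_v=2H$. Let $\|\cdot\|_v$ denote the largest $v$-absolute value of
an entry of a vector.

\begin{lemma}\label{height}
There are constants $C_v\geq1$, all but finitely many equal to $1$, such that
$$
\|\XX_n\|_v\leq C_v^K\,Q_v^{Kn},\qquad
\|\YY_{m,n}\|_v,\ \|\ZZ_n\|_v\leq C_v^K\,Q_v^{Kn+2K^2}.
$$
\end{lemma}

\begin{proof}
The entries of $\XX_n$ are $n^iq^{jn}+(-n)^iq^{-jn}$, which gives the first
bound.

At $z=q^je^t$, the factors of $\Pi$ are $1-aq^{k+j}e^t$ and $1-aq^{k-j}e^{-t}$
with $-K\leq k<K$. Among the exponents $k\pm j$, the positive ones have sum
$K^2+j^2-K$ and the negative ones have sum $-(K^2+j^2+K)$. Hence each of
$\Pi T_n$ and $\Pi R_jT_n$ is a sum of at most $K2^{4K+1}$ terms
$\pm a^\kappa q^\lambda e^{\gamma t}$, with integer exponents satisfying
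$$
0\leq\kappa\leq4K,\qquad|\lambda|\leq Kn+2K^2+K,\qquad|\gamma|<N.
$$
Multiplying by $P_m$ and differentiating fewer than $s$ times introduces only
integers of size $O(N^s)$ and the finitely many numbers $P_m^{(i)}(0)\in F$.
These factors, the powers of $a$, and $Q_v^K$ are absorbed by $C_v^K$.
\end{proof}

Since $Q_v\geq1$, expanding the determinant gives
\begin{equation}\label{allplaces}
\log|\Delta|_v\leq E\log Q_v+O(K^2),\qquad
E=\tfrac12KN^2+\delta\bigl(\tfrac12KM^2+2K^2M\bigr).
\end{equation}
For all but finitely many $v$, in a set independent of $K$, there is no error
term.

\subsection{Expansion in the Askey-Wilson basis}

At the given embedding $F\subset\C$ we can do much better than
\eqref{allplaces}.

\begin{lemma}\label{small}
We have
$$
\log|\Delta|\leq\Bigl(E-\tfrac12M^2(N-2K-M)\Bigr)\log|1/q|+O(K^2).
$$
\end{lemma}

\begin{proof}
Adding a vector of $U$ to a column $\ZZ_n$ does not change $\Delta$. So by
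Lemma \ref{congruence} we may replace $\ZZ_n$ by $J(\Pi T_nS_c)$. Write
$\phi_n=\phi_n(z;c)$. Then $\phi_n\in\kappa_nT_n+\PP_n$, where $\kappa_0=1/2$
and $\kappa_n=(-c)^nq^{\binom n2}$ for $n\geq1$. By triangular column
operations, we may therefore replace $\ZZ_n$ by
$\kappa_n^{-1}J(\Pi\phi_nS_c)$.

We now discard two elements of $\PP_N$, using $J(\PP_N)\subset U$. First,
\eqref{logshift} shows that $\Pi\phi_nS_c$ and $\Pi\phi_nS_{cq^n}$ differ by an
element of $\PP_{2K+n+1}\subset\PP_N$. Second, expand $S_{cq^n}$ by
\eqref{laurent}. The terms with $l<N-2K-n$, multiplied by $\Pi\phi_n$, lie in
$\PP_N$. Thus we may replace $\ZZ_n$ by
$$
\ZZ_n'=\kappa_n^{-1}J(\Pi\phi_nV_n),\qquad
V_n(z)=\sum_{l\geq N-2K-n}\frac{(cq^n)^l}{1-q^l}\,T_l(z).
$$

Let $z=q^je^t$ with $1\leq j\leq K$ and $|t|\leq\frac12\log|1/a|$. Then
$|cz^{\pm1}|\leq|a|^{1/2}<1$. Consequently
$$
|\phi_n|\leq4^n,\qquad
|V_n|\leq\frac{2|q|^{n(N-2K-n)}}{(1-|q|)(1-|a|^{1/2})},\qquad
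|\Pi|\leq2^{4K}|q|^{-2K^2-K},
$$
where the last bound uses the sum of exponents found in Lemma \ref{height}.
Also $|\kappa_n|^{-1}\leq2|a|^{-n}|q|^{-Kn-n^2/2}$. Cauchy's inequalities give
a constant $C$ with
$$
\|\ZZ_n'\|\leq C^K\,|q|^{-Kn-2K^2}\cdot|q|^{\,n(N-2K)-\frac32n^2}.
$$
This is the bound of Lemma \ref{height} multiplied by the last factor. We keep
the bounds of Lemma \ref{height} for the other columns. The lemma follows from
\[
\sum_{n=0}^{M-1}\Bigl(n(N-2K)-\tfrac32n^2\Bigr)
=\tfrac12M^2(N-2K-M)+O(K^2).\qedhere
\]
\end{proof}

\subsection{The dimension bound}

\begin{proof}[Proof of Proposition \ref{inequality}]
Since $\Delta\neq0$, we have $\sum_v\log|\Delta|_v=0$. Use Lemma \ref{small} at
the given embedding and \eqref{allplaces} at every other $v$. This gives
$$
\tfrac12M^2(N-2K-M)\log|1/q|\leq2HE+O(K^2).
$$
Divide by $HK^3$ and let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
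Put
$$
\rho=\sqrt\delta+2,\qquad\beta=4\rho/\eta,\qquad\nu=4\rho^2/\eta=\rho\beta.
$$
Then $\beta\geq12$ and $\nu\geq3\beta>\beta+2$. After division by $\beta^2$,
inequality \eqref{key} reads
$$
2\rho^2-2\rho-\eta\leq\rho^2+\delta+\eta\delta/\rho.
$$
This is equivalent to $2\sqrt\delta\leq\eta(1+\delta/\rho)$, which is false,
since the right side is less than $1+\sqrt\delta$. So the hypothesis of
Proposition \ref{inequality} fails, that is, $s\leq\nu+\delta(\beta+2)$.
Multiplying by $\eta\leq1$, we get
\[
\eta s\leq4\rho^2+4\delta\rho+2\delta=B(\delta).\qedhere
\]
\end{proof}

\begin{remark}\label{limit}
The exponent $2/3$ can be read off from \eqref{key}. To violate that inequality
we need $\nu>2\delta$ and $\beta^2>2\nu$. The zero estimate needs
$\delta\beta<s$, and so $2\delta^{3/2}<s$. No other choice of $\beta$ and $\nu$
improves the exponent.
\end{remark}

\section{Odd $q$-zeta values in a window}\label{windows}

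To obtain Theorem \ref{window} we use the $\mu$th logarithmic derivative of the
weight in place of the first. Every main term in the estimates is then
multiplied by $\mu^2$.

\begin{proof}[Proof of Theorem \ref{window}]
In the definitions of $S_b$ and $R_j$, replace $\psi$ by
$\psi_\mu(z)=\sum_{l\geq1}l^{\mu-1}z^l$. The function $(1-z)^\mu\psi_\mu(z)$
is a polynomial of degree at most $\mu$ with integer coefficients. The series
\eqref{laurent} acquires a factor $l^{\mu-1}$, so that
$$
S_a(e^t)=2\sum_{i\geq0}L_{\mu+2i}\frac{t^{2i}}{(2i)!}.
$$
Equations \eqref{difference} and \eqref{translate} hold with $\psi_\mu$, and
\eqref{logshift} holds with $\phi_n^\mu$ and $\PP_{\mu n+1}$. Equation
\eqref{relation} holds with $2L_\mu$ in place of $2L_1$ and with $s'=s-\mu+1$
in place of $s$. Define the vectors using $s'$ and $\Pi^\mu$, with the ranges
$n<\mu N$ and $n<\mu M$. Then Lemma \ref{congruence} holds as before.

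In the zero estimate, $D^\mu W$ is a Laurent polynomial whose exponents have
absolute value less than $\mu\bigl(N+\delta(2K+M+1)\bigr)$. So $W=0$ whenever
this number is at most $s'(K-\delta)$. Now apply Lemma \ref{casorati} with
$i=-\mu$. As $\mu$ is odd, the leading terms of $\psi_\mu(e^{-t})$ and
$\psi_\mu(e^t)$ are $(\mu-1)!\,t^{-\mu}$ and $-(\mu-1)!\,t^{-\mu}$. We again
conclude that $g_0=0$. Thus $\Delta$ exists for large $K$ if
$s'/\mu>\nu+\delta(\beta+2)$.

In Lemma \ref{height} the exponent $Kn+2K^2$ becomes $Kn+2\mu K^2$, so $E$
becomes $\mu^2E$. In Lemma \ref{small} we use the basis
$\phi_k(z;c)^\mu T_e(z)$, where $0\leq k<M$ and $0\leq e<\mu$. This element has
degree $n=\mu k+e$, and it allows us to replace $S_c$ by the part of the series
for $S_{cq^k}$ with $l\geq\mu(N-2K)-n$. The same bounds give
$$
\|\ZZ_n'\|\leq C^K\,|q|^{-Kn-2\mu K^2}\cdot
|q|^{\,\mu\left(k(N-2K)-\frac32k^2\right)}.
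$$
Summing over $k$ and $e$, the saving is $\frac12\mu^2M^2(N-2K-M)+O(K^2)$.

Hence Proposition \ref{inequality} holds with $s'/\mu$ in place of $s$, and the
proof of Theorem \ref{main} gives $\eta s'/\mu\leq B(\delta)$. For the last
assertion take $F=\Q$, $a=q$ and $s=51\mu$. Then $s'/\mu>50=B(1)$, so
$\delta\geq2$.
\end{proof}

\section{Open problems}\label{problems}

The results above suggest several further questions.

\begin{problem}
Prove that the span of $1,\zeta_q(3),\dots,\zeta_q(s)$ has dimension at least a
constant times $s$. By Remark \ref{limit}, this requires more than a new choice
of parameters in Proposition \ref{inequality}.
\end{problem}

\begin{problem}
Only one of the four Askey-Wilson parameters was used here. Extend Theorem
\ref{main} to linear combinations of the logarithmic derivatives with respect
to several parameters. Such combinations give $q$-analogues of Dirichlet
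$L$-values.
\end{problem}

\begin{problem}
When $a=q$, the minors $\Delta$ are Laurent polynomials in $q$. Determine their
cyclotomic factors, and use them to improve Theorem \ref{main} for small $s$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AW} R. Askey and J. Wilson,
\emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi
polynomials}, Mem. Amer. Math. Soc. \textbf{54} (1985), no. 319.

\bibitem{BR} K. Ball and T. Rivoal,
\emph{Irrationalit\'e d'une infinit\'e de valeurs de la fonction z\^eta aux
entiers impairs}, Invent. Math. \textbf{146} (2001), 193--207.

\bibitem{Be} J.-P. B\'ezivin,
\emph{Sur les propri\'et\'es arithm\'etiques d'une fonction enti\`ere},
Math. Nachr. \textbf{190} (1998), 31--42.

\bibitem{CSSW} S. Corteel, R. Stanley, D. Stanton and L. Williams,
\emph{Formulae for Askey-Wilson moments and enumeration of staircase tableaux},
Trans. Amer. Math. Soc. \textbf{364} (2012), 6009--6037.

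\bibitem{Fa} Fauzan, \emph{$\zeta(5)$ is irrational}, preprint, 2026,
doi:10.5281/zenodo.22826419.

\bibitem{Fi} S. Fischler,
\emph{Linear independence of odd zeta values using Siegel's lemma},
arXiv:2109.10136.

\bibitem{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin,
\emph{Many more odd zeta values are irrational}, arXiv:2611.16156.

\bibitem{FZ} S. Fischler and W. Zudilin,
\emph{A refinement of Nesterenko's linear independence criterion with
applications to zeta values}, Math. Ann. \textbf{347} (2010), 739--763.

\bibitem{IS} M. Ismail and D. Stanton,
\emph{Applications of $q$-Taylor theorems},
J. Comput. Appl. Math. \textbf{153} (2003), 259--272.

\bibitem{JM} F. Jouhet and E. Mosaki,
\emph{Irrationalit\'e aux entiers impairs positifs d'un $q$-analogue de la
fonction z\^eta de Riemann}, arXiv:0712.1762.

\bibitem{KRZ} C. Krattenthaler, T. Rivoal and W. Zudilin,
\emph{S\'eries hyperg\'eom\'etriques basiques, $q$-analogues des valeurs de la
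fonction z\^eta et s\'eries d'Eisenstein},
J. Inst. Math. Jussieu \textbf{5} (2006), 53--79.

\bibitem{KRVZ} C. Krattenthaler, I. Rochev, K. V\"a\"an\"anen and W. Zudilin,
\emph{On the non-quadraticity of values of the $q$-exponential function and
related $q$-series}, Acta Arith. \textbf{136} (2009), 243--269.

\bibitem{La} M. Laurent,
\emph{Sur quelques r\'esultats r\'ecents de transcendance},
Ast\'erisque \textbf{198--200} (1991), 209--230.

\bibitem{Ne} Yu. V. Nesterenko,
\emph{Modular functions and transcendence questions},
Sb. Math. \textbf{187} (1996), 1319--1348.

\bibitem{Zu} W. Zudilin,
\emph{On the irrationality of generalized $q$-logarithm}, arXiv:1601.02688.

\end{thebibliography}

\end{document}
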